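\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[subsection]{Lemma}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{On a theorem of Solymosi and de Zeeuw}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solymosi and de Zeeuw showed in 2008 that an irreducible algebraic
curve in the plane must be a line or a circle if it contains an
infinite set of points at rational distances from one another. We
derive this from Faltings' theorem by counting the zeros and poles of
a single function. The degree, genus and singularities of the given
curve play no role, and no generic choices are made.
\end{abstract}

\maketitle

\section{Introduction}
Call a set $S\subset\R^2$ \emph{rational} if $|p-q|\in\Q$ for all
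$p,q\in S$. The real axis and the unit circle both contain infinite
rational sets, and our subject is the reason why lines and circles
are special in this respect.

After Anning and Erd\H os \cite{AE} showed that infinite sets with
integer distances are collinear, Ulam \cite{UL} asked whether a
rational set can be dense in the plane. Solymosi and de Zeeuw
\cite{SZ} settled the corresponding question on algebraic curves.
Shaffaf \cite{Sh} and Tao \cite{Ta} obtained a negative answer to
Ulam's question from the Bombieri--Lang conjecture, and Pasten
\cite{Pa} obtained one from the $abc$ conjecture. A recent preprint of
Desai \cite{De}, based on announced proofs of these conjectures,
describes all infinite rational sets; for sets on curves it quotes
\cite{SZ}.

The proof in \cite{SZ} constructs a cover of the given curve with
genus at least 2 and applies Faltings' theorem \cite{Fal}. It is
divided into cases by genus and degree, and needs inversions and an
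explicit computation for certain cubics. The simplest argument we
know in the literature is that of Ascher, Braune and Turchet
\cite[Section 3]{ABT}, who use a double cover built from three points
of the set. They select these points so that six complex lines cross
the curve transversally often enough, which involves the dual curve
and the multiplicities at the circular points at infinity. Conics
still need an inversion.

In this paper we do not examine the given curve at all. We take any
18 points of the set, not all collinear, and show directly that the
line or circle through some three of them is a component. There are no
cases by degree or genus, no transversality conditions, no inversions,
and no normal form for the coordinates. As in the earlier proofs, the
one deep ingredient is Faltings' theorem. The ideas that we borrow are
credited in Section \ref{ack}.

\section{Main result}
By a \emph{real curve} we mean the zero set in $\R^2$ of a nonzero
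polynomial $f\in\R[x,y]$. It may be reducible or singular. We prove
the main theorem of \cite{SZ}.

\begin{theorem}\label{main}
If a real curve $C$ contains infinitely many points of a rational set
$S$, then some component of $C$ is a line or a circle.
\end{theorem}

The same two lemmata also give the second theorem of \cite{SZ}.

\begin{theorem}\label{minor}
Let $S$ be a rational set. A line containing infinitely many points
of $S$ misses at most 4 points of $S$. A circle containing infinitely
many points of $S$ misses at most 3.
\end{theorem}

Note that the proof of Theorem \ref{main} uses only the distances to
18 fixed points. Thus it shows the following for \emph{every}
non-collinear set $A$ of 18 points in the plane. If a real curve has
infinitely many points at rational distance from all points of $A$,
then it contains a line or circle through three points of $A$.

\section{Proof of Theorem \ref{main}}

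\subsection{General approach}
An irreducible complex algebraic curve $\Gamma\subset\C^n$ has a
smooth projective model $X$. This is a compact connected Riemann
surface that agrees with $\Gamma$ once finitely many points are
removed from each. The coordinates on $\Gamma$ are meromorphic
functions on $X$, and the genus of $\Gamma$ means the genus $g$ of
$X$.

\begin{theorem*}[Faltings \cite{Fal}]
If an irreducible complex algebraic curve $\Gamma\subset\C^n$ is
defined over $\Q$ and has genus at least 2, then $\Gamma\cap\Q^n$ is
finite.
\end{theorem*}

We also need two textbook facts \cite[II.6, IV.2]{Ha}. First, a
nonconstant meromorphic function $z$ on $X$ takes each value in
$\C\cup\{\infty\}$ the same number $\deg z$ of times, counted with
multiplicity. In particular, a meromorphic function with more zeros
than poles vanishes identically. Second, if $e_P$ is the multiplicity
with which $z$ takes its value at $P$, then the Riemann--Hurwitz
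formula says that
$$\sum_{P\in X}(e_P-1)=2\deg z+2g-2.$$

We identify the plane with $\C$, so that
$|p-a|^2=(p-a)(\bar p-\bar a)$. Faltings' theorem will let us replace
$p$ and $\bar p$ by functions $z$ and $w$ on a surface of genus at
most 1, in such a way that $(z-a)(w-\bar a)$ is a square for each of
our 18 points $a$. Most zeros of the functions $z-a$ are simple, so
most of them must be shared with $w-\bar a$. The equation of one line
or circle then acquires more zeros than poles.

\subsection{Two lemmata}
The first lemma comes from using the distances themselves as
coordinates.

\begin{lemma}\label{lift}
Let $T$ be an infinite subset of a real curve. Let $a_1,\dots,a_n$ be
points of the plane, not all collinear, with $|p-a_j|\in\Q$ for all
$p\in T$ and all $j$. Then there are meromorphic functions
$z,w,r_1,\dots,r_n$ on a compact Riemann surface $X$ of genus at most
1 such that
\begin{equation}\label{square}
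r_j^2=(z-a_j)(w-\bar a_j)\qquad(1\le j\le n),
\end{equation}
and $(z,w)$ takes the value $(p,\bar p)$ for infinitely many $p\in T$.
In particular, $z$ and $w$ are nonconstant.
\end{lemma}

\begin{proof}
Let $f=0$ be the real curve, write $a_j=x_j+iy_j$, and define
$V\subset\C^{2+n}$ by
$$f(x,y)=0,\qquad r_j^2=(x-x_j)^2+(y-y_j)^2\quad(1\le j\le n).$$
The projection from $V$ to the complex curve $f=0$ has finite fibres,
so $\dim V\le1$. Each $p\in T$, together with its distances to the
$a_j$, is a point of $V$. Let $\Gamma$ be an irreducible component of
$V$ containing infinitely many of these points.

On $V$ we have
$$r_1^2-r_j^2=2(x_j-x_1)x+2(y_j-y_1)y+|a_1|^2-|a_j|^2.$$
As the $a_j$ are not collinear, these linear equations express $x$ and
$y$ as polynomials in $r_1,\dots,r_n$. Hence forgetting $x$ and $y$
maps $\Gamma$ isomorphically onto an irreducible curve in $\C^n$ with
infinitely many points in $\Q^n$. That curve is the Zariski closure of
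those points, so it is defined over $\Q$. (Vanishing at a rational
point is a rational linear condition on the coefficients of a
polynomial.) By Faltings' theorem its genus is at most 1. Take $X$ to
be the smooth projective model of $\Gamma$, and put $z=x+iy$ and
$w=x-iy$.
\end{proof}

The second lemma is a classical consequence of Riemann--Hurwitz.

\begin{lemma}\label{simple}
Let $z$ be a meromorphic function of degree $m\ge1$ on a compact
Riemann surface of genus at most 1. Given $n$ distinct values in
$\C\cup\{\infty\}$, there are at least $(n-4)m$ points where $z$ takes
one of these values with multiplicity 1.
\end{lemma}

\begin{proof}
The multiplicities $e_P$ above the $n$ values add up to $nm$. If
$e_P\ge2$ then $e_P\le2(e_P-1)$, so such points contribute at most
$2\sum_P(e_P-1)\le4m$.
\end{proof}

\subsection{Finding the line or circle}
Let $T=S\cap C$. It is enough to find a line or circle containing
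infinitely many points of $T$, since by B\'ezout's theorem it is then
a component of $C$. If $T$ is collinear we are done. Otherwise take
distinct points $a_1,\dots,a_{18}\in T$, not all collinear, and apply
Lemma \ref{lift}. Reflecting the plane in the real axis exchanges $z$
with $w$ and $a_j$ with $\bar a_j$, so we may assume that
$\deg w\le\deg z=m$.

By Lemma \ref{simple}, there are at least $14m$ points $P\in X$ at
which one of the functions $z-a_j$ has a simple zero. At most $m$ of
them are poles of $w$. Each of the others, at least $13m$ in number,
satisfies
$$(z(P),w(P))=(a_j,\bar a_j)$$
for its index $j$, since otherwise the square in \eqref{square} would
have a simple zero at $P$.

Split $a_1,\dots,a_{18}$ into six triples. As $13m>6\cdot2m$, one
triple accounts for more than $2m$ of these points $P$. Let
$$L=\{p\in\C:\ \alpha p\bar p+\beta p+\bar\beta\bar p+\gamma=0\},
\qquad\alpha,\gamma\in\R,\ \beta\in\C,$$
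be the line or circle through that triple. Then the function
$$h=\alpha zw+\beta z+\bar\beta w+\gamma$$
vanishes at more than $2m$ points of $X$. At any point, the pole order
of $h$ is at most the sum of the pole orders of $z$ and $w$, so $h$
has at most $2m$ poles, counted with multiplicity. Therefore $h$ is
identically zero. Since $(z,w)$ takes the value $(p,\bar p)$ for
infinitely many $p\in T$, infinitely many points of $T$ lie on $L$.
\qed

\section{Proof of Theorem \ref{minor}}
Let $L$ be the line or circle, let $T=S\cap L$, and let $B$ be any
nonempty finite subset of $S\setminus L$. Apply Lemma \ref{lift} with
the $a_j$ being the points of $B$ and three points of $T$; these are
not all collinear. Call a value in $\C\cup\{\infty\}$ \emph{multiple}
if $z$ never takes it with multiplicity 1. By Lemma \ref{simple} with
$n=5$, there are at most four multiple values.

If $L$ is a line, we may take it to be the real axis. Then $w-z$ has
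infinitely many zeros, so $w=z$. For $a\in B$ we have $a\ne\bar a$,
and $(z-a)(z-\bar a)$ is a square, so $a$ is a multiple value. Hence
$|B|\le4$.

If $L$ is a circle, we may take it to be $|p|=\rho$, and in the same
way we get $zw=\rho^2$. For one of the points $a_j\in T$, equation
\eqref{square} becomes
$$r_j^2=-\bar a_j(z-a_j)^2/z.$$
Thus $z$ is a square, and $0$ and $\infty$ are multiple values. If
$a\in B$ is nonzero, then wherever $z=a$ we have
$w=\rho^2/a\notin\{\bar a,\infty\}$, so $a$ is a multiple value by
\eqref{square}. Hence $B\cup\{\infty\}$ consists of multiple values,
and $|B|\le3$. \qed

\section{Acknowledgements}\label{ack}
Both theorems are due to Solymosi and de Zeeuw \cite{SZ}, as is the
idea of combining Faltings' theorem with Riemann--Hurwitz in this
problem. The variety obtained by adjoining several distances appears
in \cite{Ta}, and Corvaja, Turchet and Zannier \cite{CTZ} use the
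distances alone as coordinates. The coordinates $x\pm iy$ are used in
\cite{Sh}.

Our count is closest in spirit to Pasten's study \cite{Pa} of power
values of products $F(X)G(Y)$, which is the basis of his conditional
answer to Ulam's question. The principle that the two factors of a
square must share many zeros, and are therefore algebraically related,
should be credited to that work. Here Riemann--Hurwitz plays the part
of the $abc$ conjecture. Comparing shared zeros with the poles of an
auxiliary function is also a standard device in the theory of shared
values; see Nevanlinna \cite{Ne}, and Czubiak and Gundersen \cite{CG}
for pairs of values. What we add is the observation that, after Lemma
\ref{lift}, the equation of a circle through three of the points can
serve as this auxiliary function, and that this proves all of Theorem
\ref{main}.

\end{document}
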